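\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\row}{\mathrm{row}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\title{Backward shift realizations of entire non-commutative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
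An operator realization writes the Taylor coefficients of a non-commutative (NC) function as the moments, $b^*A^\om c$, of a tuple of Hilbert space operators. Augat, Martin and Shamovich showed that the uniformly entire NC functions are exactly those realized by jointly compact and quasinilpotent tuples. Their theorem adds that the realization can be chosen to be minimal and a norm limit of finite--rank, jointly nilpotent realizations.

We give a short, self-contained proof of the whole theorem. The realization is the backward shift on a weighted Fock space, restricted to the invariant subspace generated by the function, and it is minimal by construction. The nilpotent approximants are its strictly upper triangular parts with respect to spectral subspaces of a positive operator.
\end{abstract}

\section{Introduction}

Realizations translate questions about power series into questions about linear operators. Given bounded operators $A=(A_1,\cdots,A_d)$ on a Hilbert space, $\cH$, and two vectors $b,c\in\cH$, one forms the series
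$$ h(\fz)=\sum_{\om} b^*A^\om c\,\fz^\om $$
in the non-commuting (NC) variables $\fz_1,\cdots,\fz_d$, where $\om$ runs over all words in $d$ letters. The triple $(A,b,c)$ is called a \emph{realization} of $h$. In finite dimensions this produces the rational series, and the jointly nilpotent tuples produce the free polynomials \cite{BR}.

Augat, Martin and Shamovich found the corresponding description of uniformly entire NC functions: these arise from tuples that are jointly compact and quasinilpotent \cite[Section 4.2]{AMS}. Their proof builds a nilpotent matrix realization of each monomial, rescales these, and takes the direct sum over all words. A later construction with Tornes, valid for any radius of convergence, uses one summand for each homogeneous component \cite[Proposition 3.2]{AMST}. Such direct sums are generally not minimal. In \cite{AMS} the sum is therefore compressed by a Kalman decomposition, and the nilpotent approximants must then be followed through this compression.

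The proof given here needs no matrix building blocks and no Kalman decomposition. Its starting points are classical. Realizing a series on the span of its own backward shifts is a standard device, see \cite{Fliess,Helton,BR}, and the shifts of the unweighted Fock space are used to construct realizations in \cite{BBF} and \cite[Section 2.3]{AMS}. Compact weighted shifts were used as models for quasinilpotent operators by Foia\c{s} and Pearcy \cite{FP}, and for quasinilpotent tuples by Popescu \cite{Pop-shifts}. We fit the weights to the function, and so obtain compactness, quasinilpotence and minimality together.

For the approximation we prove a statement about arbitrary jointly quasinilpotent tuples. That a single quasinilpotent operator is a norm limit of nilpotents is a theorem of Apostol and Voiculescu \cite{AV}; see \cite{AFP} for a short proof and \cite{AS} for further results. Our argument takes the positive operator from Rota's similarity theorem \cite{Rota}, cuts its spectrum at the powers of $4$, and sums a geometric series. It treats all $d$ operators at once, and for compact tuples the approximants automatically have finite rank. None of the results just mentioned is assumed.

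\subsection{Outline}

Section \ref{sec-back} fixes the definitions. Section \ref{sec-entire} proves the theorem of Augat, Martin and Shamovich:

\begin{thm*}[Theorem \ref{main}]
The uniformly entire NC functions are precisely the NC functions that admit a jointly compact and quasinilpotent realization. Each of them has such a realization which is also minimal, and which is a limit, in operator norm, of finite--rank and jointly nilpotent realizations.
\end{thm*}

The proof consists of Lemma \ref{easy} and Propositions \ref{model} and \ref{approx}. Its only tool beyond basic Hilbert space theory is the spectral theorem for a positive operator. The material after it is not needed for the proof. In particular, Section \ref{sec-mero} uses the same weighted shift to recover the characterization of meromorphic functions of one variable from \cite{AMS}.

\section{Background} \label{sec-back}

\subsection{Free power series and NC functions}

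Fix $d\in\mathbb{N}$. Let $\F^d$ be the set of words in the letters $1,\cdots,d$, including the empty word, $\emptyset$. If $\om=i_1\cdots i_n$ and $T$ is a $d-$tuple, put $|\om|:=n$ and $T^\om:=T_{i_1}\cdots T_{i_n}$, with $T^\emptyset:=I$. The \emph{NC universe} consists of all $d-$tuples, $X$, of square matrices of a common, arbitrary size. It carries the \emph{row-norm}, $\|X\|_\row:=\|\sum_j X_jX_j^*\|^{1/2}$. An \emph{NC function} is a matrix--valued function of such tuples that respects size, direct sums and joint similarities \cite{KVV}. An NC function that is bounded on a row-ball about $0$ is identified with its Taylor series, $h=\sum\hat{h}_\om\fz^\om$. Following Popescu \cite{Pop-holo}, the \emph{radius of convergence}, $R_h$, of this series is given by
$$ \frac{1}{R_h}=\limsup_{n\to\infty}s_n(h)^{1/n}, \quad\quad s_n(h):=\Big(\sum_{|\om|=n}|\hat{h}_\om|^2\Big)^{1/2}. $$
We call $h$ \emph{uniformly entire} if $R_h=+\infty$, that is, if
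\begin{equation} \label{entire}
s_n(h)^{1/n}\longrightarrow 0.
\end{equation}
Equivalently, $h$ extends to an NC function on the NC universe that is bounded on every row-ball. This is the meaning of the term in the proof in \cite{AMS}, and it is the definition stated by the same authors in \cite{AMS-rings}. For $d=1$ it gives the usual entire functions. For $d\geq2$, merely local boundedness would be too weak for the theorem to hold, see Example \ref{localeg}.

\subsection{Operator realizations}

Hilbert spaces are complex and separable, possibly finite--dimensional. Inner products are linear in the second argument, $b^*x:=\ip{b}{x}$, and $\bigvee$ is closed linear span. For $A\in\mathscr{B}(\cH)^d$ and $b,c\in\cH$, we write $h\sim(A,b,c)$, and call this triple a \emph{realization} of $h$, if $\hat{h}_\om=b^*A^\om c$ for all $\om\in\F^d$. By expanding a geometric series, this says that
\begin{equation} \label{transfer}
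h(X)=(I\otimes b^*)\Big(I\otimes I-\sum_{j=1}^d X_j\otimes A_j\Big)^{-1}(I\otimes c)
\end{equation}
for all $X$ of sufficiently small row-norm. The realization is \emph{minimal} if it is both \emph{controllable}, $\bigvee_\om A^\om c=\cH$, and \emph{observable}, $\bigvee_\om(A^\om)^*b=\cH$.

The tuple $A$, or a realization containing it, is \emph{(jointly) compact} or \emph{finite--rank} if every $A_j$ is so. It is \emph{jointly nilpotent} if $A^\om=0$ for all sufficiently long words, and \emph{jointly quasinilpotent} if its joint spectral radius,
$$ \rho(A):=\lim_{n\to\infty}\Big\|\sum_{|\om|=n}A^\om(A^\om)^*\Big\|^{1/2n}, $$
is zero. Set $m_n(A):=\max_{|\om|=n}\|A^\om\|$. The norm of the sum above lies between $m_n(A)^2$ and $d^nm_n(A)^2$, so
\begin{equation} \label{qn}
\rho(A)=0 \quad\Longleftrightarrow\quad m_n(A)^{1/n}\longrightarrow0.
\end{equation}
Similarly, the row and column norms of $A$ lie between $\max_j\|A_j\|$ and $\sqrt{d}\max_j\|A_j\|$. Norm convergence of tuples therefore means norm convergence of each component.

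\section{Uniformly entire NC functions} \label{sec-entire}

One implication is immediate, as already observed in \cite{AMS}.

\begin{lem} \label{easy}
If $h\sim(A,b,c)$ and $A$ is jointly quasinilpotent, then $h$ is uniformly entire and \eqref{transfer} holds at every point of the NC universe.
\end{lem}
\begin{proof}
We have $s_n(h)\leq d^{n/2}\|b\|\|c\|\,m_n(A)$, so \eqref{qn} implies \eqref{entire}. Since $\|(\sum_jX_j\otimes A_j)^n\|\leq d^n\|X\|_\row^n\,m_n(A)$, the geometric series for the inverse in \eqref{transfer} converges for every $X$.
\end{proof}

\begin{thm}[Augat--Martin--Shamovich] \label{main}
For an NC function, $h$, the following are equivalent.
\begin{enumerate}
\item[(i)] $h$ is uniformly entire.
\item[(ii)] $h$ has a jointly compact and quasinilpotent realization.
\item[(iii)] $h$ has a minimal, jointly compact and quasinilpotent realization, $(A,b,c)$, for which there are finite--rank, jointly nilpotent realizations, $(N^{(n)},b,c)$, on the same space, with $\|A-N^{(n)}\|_\row\to0$.
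\end{enumerate}
\end{thm}

We first construct the realization and then its approximants.

\subsection{A weighted backward shift}

\begin{prop} \label{model}
Every uniformly entire NC function, $h$, has a minimal, jointly compact and quasinilpotent realization.
\end{prop}
\begin{proof}
Put $\beta_0:=1$ and, for $n\geq1$,
$$ w_n:=\frac1n+2\sup_{k\geq n}s_k(h)^{1/k}, \quad\quad \beta_n:=w_1w_2\cdots w_n. $$
By \eqref{entire}, the positive numbers $w_n$ decrease to $0$. Hence $\beta_n^{1/n}\to0$ and $\beta_n\geq w_n^n\geq2^ns_n(h)$. The second fact shows that $h$ belongs to the Hilbert space, $\cK$, of free power series with
$$ \|f\|^2:=\sum_{n=0}^\infty\frac{s_n(f)^2}{\beta_n^2}<+\infty. $$
The vectors $e_\om:=\beta_{|\om|}\fz^\om$ form an orthonormal basis of $\cK$, and $e_\emptyset=1$.

Let $B_jf:=\sum_\alpha\hat{f}_{\alpha j}\fz^\alpha$ be the backward shifts, so that $B^\om f=\sum_\alpha\hat{f}_{\alpha\om}\fz^\alpha$. The operator $B_j$ sends $e_{\alpha j}$ to $w_{|\alpha|+1}e_\alpha$ and annihilates the other basis vectors. It is compact, because $w_n\to0$ and there are finitely many words of each length. Likewise, if $|\om|=n$, then $B^\om$ sends $e_{\alpha\om}$ to $w_{|\alpha|+1}\cdots w_{|\alpha|+n}e_\alpha$ and annihilates the other basis vectors. Thus $m_n(B)\leq\beta_n$, and $B$ is jointly quasinilpotent by \eqref{qn}.

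Now define
$$ \cH:=\bigvee_{\om\in\F^d}B^\om h, \quad\quad A_j:=B_j|_\cH, \quad\quad b:=P_\cH1, \quad\quad c:=h, $$
where $P_\cH$ is the orthogonal projection onto $\cH$. As a restriction of $B$ to an invariant subspace, $A$ is jointly compact and quasinilpotent. For every $f\in\cH$ and $\om\in\F^d$,
$$ b^*A^\om f=\ip{1}{B^\om f}=\hat{f}_\om. $$
Taking $f=h$ gives $h\sim(A,b,c)$. The same identity shows that a vector $f\in\cH$ orthogonal to every $(A^\om)^*b$ is zero, so the realization is observable. It is controllable by the definition of $\cH$.
\end{proof}

\subsection{Nilpotent approximation}

\begin{prop} \label{approx}
Let $A\in\mathscr{B}(\cH)^d$ be jointly quasinilpotent and let $\eps>0$. There is a jointly nilpotent $N\in\mathscr{B}(\cH)^d$ with $\|A_j-N_j\|\leq4\eps$ for all $j$. If $A$ is compact, then $N$ can be taken to be finite--rank.
\end{prop}
\begin{proof}
By \eqref{qn}, the series
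$$ G:=\sum_{\om\in\F^d}\eps^{-2|\om|}(A^\om)^*A^\om $$
converges absolutely in norm. It satisfies $G\geq I$ and
$$ \sum_{j=1}^dA_j^*GA_j=\eps^2(G-I)\leq\eps^2G. $$
Let $E_k$ be the spectral projection of $G$ for the interval $[4^k,4^{k+1})$. As $G$ is bounded, $E_0+\cdots+E_K=I$ for some $K$. If $x\in\Ran E_k$, then
$$ 4^\ell\|E_\ell A_jx\|^2\leq\ip{A_jx}{GA_jx}\leq\eps^2\ip{x}{Gx}\leq\eps^24^{k+1}\|x\|^2, $$
and so
\begin{equation} \label{block}
\|E_\ell A_jE_k\|\leq2^{1+k-\ell}\eps.
\end{equation}
Take $N_j$ to be the strictly upper triangular part of $A_j$,
$$ N_j:=\sum_{0\leq\ell<k\leq K}E_\ell A_jE_k. $$
Any product of $K+1$ of these operators is zero, so $N$ is jointly nilpotent. The remainder is a sum of block diagonals,
$$ A_j-N_j=\sum_{m=0}^KD_m, \quad\quad D_m:=\sum_{k=0}^{K-m}E_{k+m}A_jE_k. $$
The blocks of $D_m$ act on mutually orthogonal subspaces and have mutually orthogonal ranges. Hence $\|D_m\|\leq2^{1-m}\eps$ by \eqref{block}, and summing over $m$ gives $\|A_j-N_j\|\leq4\eps$.

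If $A$ is compact, then so is $G-I$. Its spectral projection for $[3,+\infty)$, which is $I-E_0$, then has finite rank, and so does $N_j=N_j(I-E_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (i) holds, take $(A,b,c)$ from Proposition \ref{model} and apply Proposition \ref{approx} with $\eps=1/n$ to obtain $N^{(n)}$. This proves (iii). Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{easy}.
\end{proof}

\subsection{Remarks on the statement}

\begin{remark}
Proposition \ref{approx} shows that \emph{every} jointly compact and quasinilpotent realization has approximants as in (iii). The free polynomials that they realize need not be partial sums of the Taylor series of $h$, and the theorem does not require this.

The approximants can also be made minimal on finite--dimensional subspaces. With the notation of (iii), let $P_n$ project onto the finite--dimensional span of the vectors $(N^{(n)})^\om c$. These converge to $A^\om c$, so $P_n\to I$ strongly by controllability. Since $A$ is compact, $M^{(n)}:=P_nN^{(n)}P_n\to A$ in norm. Next let $Q_n\leq P_n$ project onto the span of the vectors $((M^{(n)})^\om)^*P_nb$. In the same way, observability gives $Q_n\to I$ strongly, and so
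$$ (Q_nM^{(n)}Q_n,\,Q_nb,\,Q_nc)\longrightarrow(A,b,c) $$
in norm. We have compressed first to an invariant and then to a co-invariant subspace, so $(Q_nM^{(n)}Q_n)^\om Q_n=Q_n(M^{(n)})^\om$ for all $\om$. It follows that these realizations are jointly nilpotent, and minimal on $\Ran Q_n$.
\end{remark}

The words ``uniformly entire'' could also be read as asking only that $h$ be bounded on some uniform neighbourhood of each point. Here, a basic uniform neighbourhood of $Y$ consists of all $X$ with $\|X-Y^{\oplus s}\|_\row<\delta$ for some $s\in\mathbb{N}$. With that reading the theorem fails for $d\geq2$. The following example is included for completeness; for earlier examples of this kind see \cite[Example 8.14 and the subsequent discussion]{KVV} and \cite[Section 17]{Voic}.

\begin{example} \label{localeg}
Let $d\geq2$, and write $\|q\|_2$ for the $\ell^2-$norm of the coefficients of a free polynomial. This norm is multiplicative on homogeneous polynomials, and these obey $\|q(X)\|\leq\|q\|_2\|X\|_\row^{\deg q}$ by the Cauchy--Schwarz inequality. Let $q_m$ be the antisymmetrized product of the $m^2+1$ monomials $\fz_1^i\fz_2$, $0\leq i\leq m^2$, scaled so that $\|q_m\|_2=1$. It is homogeneous, and it vanishes on $m\times m$ matrices because these form a space of dimension $m^2$. Put $\theta_m:=2^{-m}/\deg q_m$ and
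$$ p_n:=\fz_1^{r_n}\,q_1^{\lfloor\theta_1n\rfloor}\cdots q_n^{\lfloor\theta_nn\rfloor}, $$
with $r_n\geq0$ chosen so that $\deg p_n=n$. Then $h:=\sum_{n\geq1}p_n$ has $s_n(h)=1$ for all $n\geq1$, so it has no jointly quasinilpotent realization by Lemma \ref{easy}.

On the other hand, fix $Y$ of size $m$, put $R:=1+\|Y\|_\row$, and choose $0<\eta<1$ with $R\eta^{\theta_m}\leq1/2$. We have $q_m(Y^{\oplus s})=0$ for all $s$, and $q_m$ is Lipschitz on each row-ball with a constant independent of the matrix size. Hence $\|X\|_\row\leq R$ and $\|q_m(X)\|\leq\eta$ on some uniform neighbourhood of $Y$. There,
$$ \|p_n(X)\|\leq R^n\eta^{\theta_mn-1}\leq\eta^{-1}2^{-n}. $$
Thus $h$ is an NC function on the whole NC universe that is bounded on a uniform neighbourhood of every point.
\end{example}

\section{Meromorphic functions} \label{sec-mero}

For $d=1$, the shift of Proposition \ref{model} also gives a direct proof of the criterion for meromorphic continuation in \cite[Section 5.1]{AMS}.

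\begin{cor}
A function, $f$, analytic near $0\in\C$, continues meromorphically to $\C$ if and only if it has a compact realization. The operator in this realization can be chosen to differ from a compact quasinilpotent operator by an operator of rank at most one.
\end{cor}
\begin{proof}
Suppose that $f=g/q$ with $g,q$ entire and $q(0)=1$. Construct $\cK$ and $B$ as in Proposition \ref{model}, with $s_n(g)+s_n(q)$ in place of $s_n(h)$, so that $g,q\in\cK$. Define a compact operator on $\cK$ by $Tu:=Bu-u(0)Bq$. Then
$$ \frac{Tu}{q}=\frac{u/q-(u/q)(0)}{z}, $$
so division by $q$ carries $T$ to the backward shift on Taylor series. Therefore $\ip{1}{T^ng}=(T^ng)(0)=\hat{f}_n$, and $f\sim(T,1,g)$. Conversely, for any compact $T$, the function $z\mapsto(I-zT)^{-1}$ is meromorphic on $\C$ by the analytic Fredholm theorem \cite[Theorem VI.14]{RS}. Hence so is $b^*(I-zT)^{-1}c$.
\end{proof}

\begin{thebibliography}{99}

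\bibitem{AFP}
C.~Apostol, C.~Foia\c{s}, and C.~Pearcy.
\newblock That quasinilpotent operators are norm-limits of nilpotent operators revisited.
\newblock {\em Proceedings of the American Mathematical Society}, 73:61--64, 1979.

\bibitem{AS}
C.~Apostol and N.~Salinas.
\newblock Nilpotent approximations and quasinilpotent operators.
\newblock {\em Pacific Journal of Mathematics}, 61:327--337, 1975.

\bibitem{AV}
C.~Apostol and D.~Voiculescu.
\newblock On a problem of Halmos.
\newblock {\em Revue Roumaine de Math\'ematiques Pures et Appliqu\'ees}, 19:283--284, 1974.

\bibitem{AMS}
M.~L. Augat, R.~T.~W. Martin, and E.~Shamovich.
\newblock Operator realizations of non-commutative analytic functions.
\newblock arXiv:2404.16675, 2024.

\bibitem{AMS-rings}
M.~L. Augat, R.~T.~W. Martin, and E.~Shamovich.
\newblock Rings of non-commutative functions and their fields of fractions.
\newblock arXiv:2509.21270, 2025.

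\bibitem{AMST}
M.~L. Augat, R.~T.~W. Martin, E.~Shamovich, and M.~Tornes.
\newblock Skew fields of non-commutative meromorphic functions affiliated to finite operator algebras.
\newblock arXiv:2610.21004, 2026.

\bibitem{BBF}
J.~A. Ball, V.~Bolotnikov, and Q.~Fang.
\newblock Schur-class multipliers on the Fock space: de Branges--Rovnyak reproducing kernel spaces and transfer-function realizations.
\newblock 2006.

\bibitem{BR}
J.~Berstel and C.~Reutenauer.
\newblock {\em Noncommutative rational series with applications}.
\newblock Cambridge University Press, 2011.

\bibitem{Fliess}
M.~Fliess.
\newblock Matrices de Hankel.
\newblock {\em Journal de Math\'ematiques Pures et Appliqu\'ees}, 53:197--222, 1974.

\bibitem{FP}
C.~Foia\c{s} and C.~Pearcy.
\newblock A model for quasinilpotent operators.
\newblock {\em Michigan Mathematical Journal}, 21:399--404, 1974.

\bibitem{Helton}
J.~W. Helton.
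\newblock Discrete time systems, operator models, and scattering theory.
\newblock {\em Journal of Functional Analysis}, 16:15--38, 1974.

\bibitem{KVV}
D.~S. Kaliuzhnyi-Verbovetskyi and V.~Vinnikov.
\newblock {\em Foundations of free noncommutative function theory}.
\newblock American Mathematical Society, 2014. arXiv:1212.6345.

\bibitem{Pop-holo}
G.~Popescu.
\newblock Free holomorphic functions on the unit ball of $B(\mathcal{H})^n$.
\newblock {\em Journal of Functional Analysis}, 241:268--333, 2006.

\bibitem{Pop-shifts}
G.~Popescu.
\newblock Noncommutative weighted shifts, joint similarity, and function theory in several variables.
\newblock arXiv:2404.09084, 2024.

\bibitem{RS}
M.~Reed and B.~Simon.
\newblock {\em Methods of modern mathematical physics I: Functional analysis}.
\newblock Academic Press, 1980.

\bibitem{Rota}
G.-C. Rota.
\newblock On models for linear operators.
\newblock {\em Communications on Pure and Applied Mathematics}, 13:469--472, 1960.

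\bibitem{Voic}
D.-V. Voiculescu.
\newblock Free analysis questions II: The Grassmannian completion and the series expansions at the origin.
\newblock {\em Journal f\"ur die Reine und Angewandte Mathematik}, 2010. arXiv:0806.0361.

\end{thebibliography}

\end{document}
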